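\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}
\usepackage[margin=1in,footskip=0.25in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\title{Comparing finite free and free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the finite free convolution of two real-rooted polynomials of degree $d$ with the free convolution of their root distributions. The average of $f$ over the roots of the former is at most the expectation of $f$ over the latter, provided that $f^{(4)}, f^{(8)}, f^{(12)}, \ldots$ are non-negative. This orders all the even moments, answering a question attributed to Spielman. It proves a conjecture of Hein\"avaara for these $f$; the conjecture under the single hypothesis $f^{(4)} \geq 0$ remains open. We also show that the two distributions are always within Kolmogorov distance $1/d$, and we extend Hein\"avaara's comparison of free and classical convolutions to every finite degree.

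The moment comparison rests on an interlacing property of the polynomials obtained by differentiating and then deleting a critical point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite free, free and classical convolutions}

For a real-rooted polynomial $p$ of degree $d$, let $\lambda_1(p) \geq \cdots \geq \lambda_d(p)$ be its roots, and let $\mu_p$ give each of them mass $1/d$. The \emph{finite free convolution} of $p = \prod_i (x - a_i)$ and $q = \prod_j (x - b_j)$ is
\begin{align*}
(p \boxplus_d q)(z) = \frac{1}{d!} \sum_{\pi \in S_d} \prod_{i = 1}^{d} (z - a_i - b_{\pi(i)}).
\end{align*}
Walsh \cite{Wal22} showed that it is again real-rooted. Marcus, Spielman and Srivastava \cite{MSS22} identified it as the expected characteristic polynomial of a sum of randomly rotated matrices, and related it to Voiculescu's free convolution $\boxplus$. The free convolution is its large degree limit: by \cite[Corollary 5.5]{AP18},
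\begin{align}\label{limit}
\mu_{p^N \boxplus_{Nd} q^N} \longrightarrow \mu_p \boxplus \mu_q \quad \text{weakly, as } N \to \infty.
\end{align}

There are thus three ways to add $\mu_p$ and $\mu_q$: the finite free, the free and the classical one. The results share their first three moments, and one expects them to be increasingly spread out, in this order.

For the last two this is understood. Hein\"avaara \cite[Theorem 1.3]{Hei26} proved that $f \in C^4(\R)$ satisfies
\begin{align}\label{heinavaara}
\int f \dd(\mu \boxplus \nu) \leq \int f \dd(\mu * \nu)
\end{align}
for all compactly supported probability measures $\mu, \nu$ exactly when $f^{(4)} \geq 0$. Kumar and Meka \cite{KM26} have since derived (\ref{heinavaara}) from a trace inequality valid for any two Hermitian matrices, and Soong \cite{Soo26} has shown that the underlying order on measures is preserved by free convolution.

Less is known about the first two. The roots of $p \boxplus_d q$ lie in the interval
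\begin{align*}
I = \conv(\supp(\mu_p \boxplus \mu_q));
\end{align*}
see \cite{MSS22} and \cite[Theorem 4.2]{Sri24}. Kunisky, Spielman and Yu \cite{KSY26} recently proved that
\begin{align}\label{ksy}
(p^2 \boxplus_{2d} q^2)(z) \leq (p \boxplus_d q)(z)^2 \quad \text{for all } z \in \R,
\end{align}
and deduced that the largest root in (\ref{limit}) increases to $\max I$ as $N$ runs through the powers of two.

The inclusion of the roots in $I$ is a statement about the growth rate of the even moments. The question which motivated \cite{Hei26}, and which is tentatively attributed there to Spielman, is whether the moments themselves are ordered:
\begin{align}\label{spielman}
\frac{1}{d} \sum_{i = 1}^{d} \lambda_i(p \boxplus_d q)^{2k} \leq \int t^{2k} \dd(\mu_p \boxplus \mu_q)(t) \quad \text{for all } k \geq 1.
\end{align}
It was left open in \cite[Section 5.1]{Hei26}. Conjecture 5.2 of that paper predicts that $t^{2k}$ may even be replaced by any $f$ with $f^{(4)} \geq 0$.

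\subsection{Finite free comparison measures}

Throughout, $p$ and $q$ are monic and real-rooted of degree $d \geq 2$. Our main result settles (\ref{spielman}).

\begin{thm}\label{thm1}
The roots of $p \boxplus_d q$ and of $p^2 \boxplus_{2d} q^2$ lie in $I$. If $f \in C^{\infty}(I)$ satisfies $f^{(4k)} \geq 0$ for every $k \geq 1$, then
\begin{align}\label{main_ineq}
\int f \dd\mu_{p \boxplus_d q} \leq \int f \dd\mu_{p^2 \boxplus_{2d} q^2} \leq \int f \dd(\mu_p \boxplus \mu_q).
\end{align}
In particular, (\ref{spielman}) holds.
\end{thm}

Besides even powers, the theorem applies to $e^{st}$ for every real $s$. When $I \subset (0, \infty)$, it applies to all integer powers and to $t \log t$. For $f(t) = -\log|z - t|$ with $z \in \R \setminus I$, the first inequality is (\ref{ksy}). We stress that our hypothesis on $f$ is stronger than the one in \cite[Conjecture 5.2]{Hei26}, and that we do not prove the conjecture in full.

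In \cite{Hei26}, the gap in (\ref{heinavaara}) is written as the integral of $f^{(4)}$ against a positive measure. The gap in (\ref{main_ineq}) has a similar description, with a sequence of measures.

\begin{thm}\label{thm2}
There are finite positive measures $m_1, m_2, \ldots$ on $I$ such that, for every polynomial $f$,
\begin{align}\label{main_identity}
\int f \dd(\mu_p \boxplus \mu_q) - \int f \dd\mu_{p \boxplus_d q} = \sum_{k \geq 1} \int f^{(4k)} \dd m_k.
\end{align}
The total mass of $m_1$ is $\Var(\mu_p) \Var(\mu_q)/(12 (d - 1))$.
\end{thm}

We can also locate each individual root, in the manner of the Chebyshev--Markov--Stieltjes inequalities for orthogonal polynomials.

\begin{thm}\label{thm3}
Let $1 \leq k \leq d$ and $\lambda_k = \lambda_k(p \boxplus_d q)$. Then
\begin{align}\label{straddle}
\lambda_{2k}(p^2 \boxplus_{2d} q^2) \leq \lambda_k \leq \lambda_{2k - 1}(p^2 \boxplus_{2d} q^2),
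\end{align}
and
\begin{align}\label{quantiles}
(\mu_p \boxplus \mu_q)\big([\lambda_k, \infty)\big) \geq \frac{k - 1}{d}, \qquad (\mu_p \boxplus \mu_q)\big((\lambda_k, \infty)\big) \leq \frac{k}{d}.
\end{align}
Consequently, the Kolmogorov distance between $\mu_{p \boxplus_d q}$ and $\mu_p \boxplus \mu_q$ is at most $1/d$.
\end{thm}

The upper bound in (\ref{straddle}) for $k = 1$ is in \cite{KSY26}, and convergence in Kolmogorov distance as $d \to \infty$ was proved by Fujie \cite{Fuj25}. The bound $1/d$ is optimal up to a factor of two, since the distance is at least $1/(2d)$ whenever $\mu_p \boxplus \mu_q$ has no atoms.

Against the classical convolution, the fourth derivative alone is enough.

\begin{thm}\label{thm4}
Fix $d \geq 2$ and $f \in C^4(\R)$. The inequality
\begin{align}\label{classical_ineq}
\int f \dd\mu_{p \boxplus_d q} \leq \int f \dd(\mu_p * \mu_q)
\end{align}
holds for all $p$ and $q$ if and only if $f^{(4)} \geq 0$.
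\end{thm}

By (\ref{limit}) and approximation of the measures, Theorem~\ref{thm4} contains (\ref{heinavaara}) as its limiting case. Its proof adapts the truncation argument of Kumar and Meka \cite{KM26}.

\subsection{Deleting a critical point}

Let $p$ be monic and real-rooted of degree $n \geq 2$, and let $c$ be a root of $p'$. We call
\begin{align*}
p_c(x) = \frac{p'(x)}{n (x - c)}
\end{align*}
a \emph{reduction} of $p$. It is monic and real-rooted of degree $n - 2$, so the operation can be iterated. The main new ingredient of this paper is that reducing both polynomials moves the roots of their convolution by at most two places:
\begin{align}\label{key}
\lambda_{j + 2}(p \boxplus_d q) \leq \lambda_j(p_c \boxplus_{d - 2} q_e) \leq \lambda_j(p \boxplus_d q), \qquad 1 \leq j \leq d - 2.
\end{align}
The use of critical points matters. If $p = q = (x - 1)(x + 1)^2$ and we instead delete the two roots at $-1$, the convolution becomes $z - 2$, while all the roots of $p \boxplus_3 q$ are smaller than $2$.

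\subsection{Overview of the proof and the paper}

By (\ref{limit}), it is enough to understand what happens when $p$ and $q$ are squared. Write $R = p \boxplus_d q$ and $\widehat{R} = p^2 \boxplus_{2d} q^2$.
\begin{enumerate}
\item In Proposition~\ref{prop1}, we write $R^2 - \widehat{R}$ as a sum of squares of convolutions of iterated reductions. Kunisky, Spielman and Yu proved (\ref{ksy}) with a sum of squares coming from the Clebsch--Gordan decomposition. Our identity is a variant of theirs and uses the same decomposition. We derive it in full, as we need squares of this particular form.
\item In Proposition~\ref{prop2}, we prove (\ref{key}).
\item In Proposition~\ref{prop3}, we combine the two to expand $\log(R^2/\widehat{R})$ into generalized Stieltjes transforms of positive measures, of orders $4, 8, 12, \ldots$.
\item Iterating the squaring and passing to the limit gives Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}.
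\end{enumerate}
Section~\ref{prelim} collects the tools, and section~\ref{main_section} carries out these steps. Theorem~\ref{thm4} is proved in section~\ref{classical}. In section~\ref{discussion} we describe what remains open.

\section{Preliminaries and some identities}\label{prelim}

\subsection{Finite free convolution as a bilinear map}

Let $\cV_n$ be the space of complex polynomials of degree at most $n$. It is spanned by the powers $(x - b)^n$, $b \in \R$. The operation $\boxplus_n$ extends to the symmetric bilinear map $\cV_n \times \cV_n \to \cV_n$ determined by
\begin{align}\label{on_powers}
\big(p \boxplus_n (x - b)^n\big)(z) = p(z - b);
\end{align}
see \cite{MSS22}. Bilinear identities may therefore be checked on powers. For example,
\begin{align}\label{derivative_rules}
(p \boxplus_n q)' = p' \boxplus_n q, \qquad \text{and} \qquad p \boxplus_n q = p \boxplus_{n - 1} \frac{q'}{n} \quad \text{if } \deg p < n.
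\end{align}

We use Walsh's theorem in the following form (\cite{Wal22}, \cite[Section 5.3]{RS02}).

\begin{thm}\label{walsh}
Let $p, q$ have degree $n$, and let $H$ be a closed half-plane with $0$ on its boundary. If the roots of $p$ lie in $a + H$ and those of $q$ lie in $b + H$, then the roots of $p \boxplus_n q$ lie in $a + b + H$.
\end{thm}

In particular, the measures in (\ref{limit}) are supported on a common compact interval, so their moments converge as well.

\subsection{Interlacing}

Let $P$ and $Q$ be real polynomials with positive leading coefficients, of degrees $n - 1$ and $n$. We write $P \ll Q$ if both are real-rooted and $\lambda_{j + 1}(Q) \leq \lambda_j(P) \leq \lambda_j(Q)$ for all $j$. By the Hermite--Biehler theorem \cite[Section 6.3]{RS02}, this is equivalent to $Q + iP$ having all its roots in the closed lower half-plane. The Gauss--Lucas theorem and Theorem~\ref{walsh} then give, for $n \geq 2$ and $n \geq 1$ respectively,
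\begin{align}\label{interlacing_rules}
P \ll Q \implies P' \ll Q', \qquad P \ll Q \implies P \boxplus_n q \ll Q \boxplus_n q,
\end{align}
where $q$ is monic and real-rooted of degree $n$.

We also need the standard Rayleigh inequality for stable polynomials.

\begin{lem}\label{rayleigh}
Let $A, B, C, D$ be real polynomials. Assume that $A(z) + B(z) s + C(z) t + D(z) s t \neq 0$ whenever $z, s, t$ lie in the open upper half-plane. Then $AD \leq BC$ on $\R$.
\end{lem}

\begin{proof}
The expression vanishes for $s = i$ and $t = -(A + Bi)/(C + Di)$. If $AD > BC$ at a real point $z$, this $t$ has imaginary part $(AD - BC)/(C^2 + D^2) > 0$ there. The imaginary part stays positive when $z$ is moved slightly upwards, a contradiction.
\end{proof}

\subsection{Generalized Stieltjes transforms}

For a compact interval $J$ and an integer $k \geq 1$, let $\cS_k(J)$ be the cone of functions $z \mapsto \int (z - t)^{-k} \dd\eta(t)$, where $\eta$ is a finite positive measure on $J$.

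\begin{lem}\label{stieltjes}
Let $Q$ be monic and real-rooted of degree $n$, with roots in $J$.
\begin{enumerate}[(a)]
\item $\cS_k(J) \cdot \cS_l(J) \subset \cS_{k + l}(J)$.
\item If $P \ll Q$, then $P/Q \in \cS_1(J)$.
\item If $P$ is monic and real-rooted of degree $n - 2$, and $\lambda_{j + 2}(Q) \leq \lambda_j(P) \leq \lambda_j(Q)$ for all $j$, then $P/Q \in \cS_2(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the classical formula
\begin{align*}
\frac{1}{(z - s)^k (z - t)^l} = \frac{(k + l - 1)!}{(k - 1)! (l - 1)!} \int_0^1 \frac{u^{k - 1} (1 - u)^{l - 1}}{(z - u s - (1 - u) t)^{k + l}} \dd u.
\end{align*}
Part (b) is the partial fraction expansion, whose residues are non-negative by interlacing. For (c), let $Y$ be the monic polynomial with roots $\max(\lambda_{j + 1}(Q), \lambda_j(P))$, $1 \leq j \leq n - 2$, and $\lambda_n(Q)$. Then $P \ll Y \ll Q$, and we apply (a) and (b) to $(P/Y)(Y/Q)$.
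\end{proof}

\subsection{A hypergeometric identity}

Write $(a)_r = a (a + 1) \cdots (a + r - 1)$. For integers $0 \leq r \leq s \leq d/2$, put
\begin{align*}
\gamma_r = \frac{d + 1 - 2r}{d + 1} \cdot \frac{(-d - 1)_r \, (-\frac12)_r}{r! \, (\frac12 - d)_r}, \qquad t_r(s) = \frac{(-s)_r \, (s - d - \frac12)_r}{(\frac12 - s)_r \, (s - d)_r}.
\end{align*}
No denominator vanishes. We have $\gamma_0 = 1$, $\gamma_1 = -(d - 1)/(2d - 1)$, and $\gamma_r < 0$ for all $1 \leq r \leq d/2$.

\begin{lem}\label{identity_lemma}
If $1 \leq s \leq d/2$, then $\sum_{r = 0}^{s} \gamma_r t_r(s) = 0$.
\end{lem}

\begin{proof}
Let $b = -\frac12$, $c = s - d - \frac12$, $e = -s$ and $a = b + c + e = -d - 1$. Set
\begin{align*}
\Sigma_r = \frac{(a + 1)_r (b + 1)_r (c + 1)_r (e + 1)_r}{r! \, (1 + a - b)_r (1 + a - c)_r (1 + a - e)_r}.
\end{align*}
Since $a = b + c + e$, we have
\begin{align*}
(a + r)(b + r)(c + r)(e + r) - r (a - b + r)(a - c + r)(a - e + r) = (a + 2r) b c e.
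\end{align*}
Hence, for $1 \leq r \leq s$,
\begin{align*}
\Sigma_r - \Sigma_{r - 1} = \frac{a + 2r}{a} \cdot \frac{(a)_r (b)_r (c)_r (e)_r}{r! \, (1 + a - b)_r (1 + a - c)_r (1 + a - e)_r} = \gamma_r t_r(s).
\end{align*}
As $\Sigma_0 = 1 = \gamma_0 t_0(s)$, the sum equals $\Sigma_s$, which contains the factor $(1 - s)_s = 0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}}\label{main_section}

Recall that $R = p \boxplus_d q$ and $\widehat{R} = p^2 \boxplus_{2d} q^2$. We abbreviate $v = \Var(\mu_p) \Var(\mu_q)$.

\subsection{Step 1}

\begin{prop}\label{prop1}
We have
\begin{align}\label{sos}
R^2 - \widehat{R} = \sum_{r = 1}^{\lfloor d/2 \rfloor} |\gamma_r| \, T_r,
\end{align}
where $T_r$ is a non-negative linear combination of the squares $(P \boxplus_{d - 2r} Q)^2$, with $P$ and $Q$ ranging over the $r$-fold reductions of $p$ and $q$. If $p$ and $q$ have simple roots, every such square has a positive coefficient. The coefficient of $z^{2d - 4}$ in $T_1$ is $d^2 v/(d - 1)^2$.
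\end{prop}

\begin{proof}
Let $\cW_n = \cV_n \otimes \cV_n$, viewed as the polynomials in $x, y$ of degree at most $n$ in each variable. Fix $z$, and define a symmetric bilinear form on $\cW_n$ by
\begin{align*}
\langle p_1 \otimes p_2, q_1 \otimes q_2 \rangle_n = (p_1 \boxplus_n q_1)(z) \, (p_2 \boxplus_n q_2)(z).
\end{align*}
Let $M$ be multiplication by $x - y$, and let $\Omega_n = n (\partial_y - \partial_x) - M \partial_x \partial_y$. For $G = (x - b)^n (y - b')^n$,
\begin{align*}
\Omega_n G = n^2 (b' - b) (x - b)^{n - 1} (y - b')^{n - 1}, \qquad \langle F, G \rangle_n = F(z - b, z - b').
\end{align*}
These $G$ span $\cW_n$. So $\Omega_n$ maps $\cW_n$ to $\cW_{n - 1}$, and
\begin{align}\label{adjoint}
n^2 \langle M F, G \rangle_n = \langle F, \Omega_n G \rangle_{n - 1} \qquad (F \in \cW_{n - 1}, \ G \in \cW_n).
\end{align}
The product rule gives $\Omega_n M = M \Omega_{n - 1} - 2n$.

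Let $\cK_n$ be the span of the polynomials $(x - b)^n (y - b)^n$, $b \in \R$. Its elements are symmetric in $x, y$ and are annihilated by $\Omega_n$. It has dimension at most $2n + 1$, and restriction to the diagonal $x = y$ maps it onto $\cV_{2n}$, hence bijectively. The kernel of this restriction on $\cW_n$ is $M \cW_{n - 1}$. By induction,
\begin{align}\label{cg}
\cW_n = \bigoplus_{j = 0}^{n} M^j \cK_{n - j}.
\end{align}
The commutation relation yields
\begin{align}\label{eigen}
\Omega_n M^j H = -j (2n + 1 - j) M^{j - 1} H \qquad (H \in \cK_{n - j}).
\end{align}
By (\ref{adjoint}) and (\ref{eigen}), the summands in (\ref{cg}) are mutually orthogonal. A symmetric polynomial has components only for even $j$.

If $F \in \cW_n$ is symmetric and $n \geq 2$, then $\Omega_n F$ is antisymmetric, so that
\begin{align*}
\cB F = \frac{\Omega_n F}{n (n - 1) (x - y)}
\end{align*}
is a symmetric element of $\cW_{n - 2}$. By (\ref{eigen}), $\cB$ annihilates $\cK_n$ and maps $M^j \cK_{n - j}$ to $M^{j - 2} \cK_{n - j}$ for even $j \geq 2$. For such $j$ and $H, H' \in \cK_{n - j}$, two applications of (\ref{adjoint}) and (\ref{eigen}) give
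\begin{align*}
\langle M^j H, M^j H' \rangle_n = \frac{j (2n + 1 - j)}{n^2} \cdot \frac{(j - 1)(2n - j)}{(n - 1)^2} \, \langle M^{j - 2} H, M^{j - 2} H' \rangle_{n - 2},
\end{align*}
and therefore
\begin{align}\label{multiplier}
\langle \cB M^j H, \cB M^j H' \rangle_{n - 2} = \frac{j (2n + 1 - j)}{(j - 1)(2n - j)} \, \langle M^j H, M^j H' \rangle_n.
\end{align}

Now expand $p \otimes p = \sum_s M^{2s} H_s$ and $q \otimes q = \sum_s M^{2s} H'_s$ according to (\ref{cg}), and put
\begin{align*}
\pi_s = \langle M^{2s} H_s, M^{2s} H'_s \rangle_d, \qquad T_r = \langle \cB^r (p \otimes p), \cB^r (q \otimes q) \rangle_{d - 2r}.
\end{align*}
Clearly $T_0 = R^2$. On $\cK_d$, the form is the $\boxplus_{2d}$-convolution of the restrictions to the diagonal, since both give $(z - a - b)^{2d}$ on generators. As $H_0$ and $H'_0$ restrict to $p^2$ and $q^2$, we get $\pi_0 = \widehat{R}$. Using (\ref{multiplier}) with $n = d - 2i$ and $j = 2s - 2i$ for $0 \leq i < r$, we find
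\begin{align*}
T_r = \sum_{s \geq r} \pi_s \prod_{i = 0}^{r - 1} \frac{(2s - 2i)(2d + 1 - 2s - 2i)}{(2s - 2i - 1)(2d - 2s - 2i)} = \sum_{s \geq r} t_r(s) \pi_s.
\end{align*}
Lemma~\ref{identity_lemma} now gives $\sum_{r \geq 0} \gamma_r T_r = \pi_0$, which is (\ref{sos}).

It remains to identify $T_r$. Let $P$ be monic and real-rooted of degree $n \geq 2$. The rational function $nP/P'$ is the reciprocal of the Cauchy transform of $\mu_P$, so it maps the upper half-plane to itself. Hence
\begin{align*}
\frac{n P(x)}{P'(x)} = x - \int t \dd\mu_P(t) - \sum_c \frac{\sigma_c}{x - c}, \qquad \sigma_c > 0, \qquad \sum_c \sigma_c = \Var(\mu_P),
\end{align*}
where $c$ runs over the roots of $P'$ that are not roots of $P$. It follows that
\begin{align*}
\Omega_n (P \otimes P) = P'(x) P'(y) \left( \frac{n P(x)}{P'(x)} - \frac{n P(y)}{P'(y)} - (x - y) \right) = n^2 (x - y) \sum_c \sigma_c P_c(x) P_c(y),
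\end{align*}
that is, $\cB (P \otimes P) = \frac{n}{n - 1} \sum_c \sigma_c \, P_c \otimes P_c$. If $P$ has simple roots, all $n - 1$ critical points occur, and each $P_c$ has simple roots again. We iterate this formula and use $\langle P \otimes P, Q \otimes Q \rangle_n = (P \boxplus_n Q)^2$ to obtain the remaining claims.
\end{proof}

\subsection{Step 2}

\begin{prop}\label{prop2}
For any roots $c$ of $p'$ and $e$ of $q'$, the inequalities (\ref{key}) hold.
\end{prop}

\begin{proof}
There is nothing to prove for $d = 2$, so let $n = d - 1 \geq 2$. Replacing $x$ by $-x$ interchanges the two inequalities, so we only prove the upper one. After translating $p$ and $q$, we may assume $c = e = 0$. Write $P = p_c$ and $Q = q_e$, so that $p' = d \, x P$ and $q' = d \, x Q$. Along with $R$, consider
\begin{gather*}
X = P \boxplus_{n - 1} Q, \qquad W = P \boxplus_n Q, \qquad S = x P \boxplus_n x Q, \\
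Y = P \boxplus_n x Q, \qquad Y^* = x P \boxplus_n Q, \qquad U = x^2 P \boxplus_d q, \qquad U^* = p \boxplus_d x^2 Q.
\end{gather*}
All of these have positive leading coefficients. We record three groups of facts about them.

\emph{Interlacing.} By (\ref{derivative_rules}), $S = R'/d$ and $W = X'/n$, so $S \ll R$ and $W \ll X$. Since $P \ll xP$, (\ref{interlacing_rules}) gives $Y \ll S$. Moreover, $nW = P \boxplus_{n - 1} Q'$ and $nY = P \boxplus_{n - 1} (xQ)'$, while $Q' \ll (xQ)'$; thus $W \ll Y$. The same arguments apply to $Y^*$. In summary,
\begin{align}\label{chain}
W \ll X, \qquad W \ll Y \ll S \ll R, \qquad W \ll Y^* \ll S.
\end{align}

\emph{Identities.} We claim that
\begin{align}\label{two_identities}
R = U + U^* - z S, \qquad \frac{n + 1}{n} X = Y + Y^* - z W.
\end{align}
Put $w = z - a - b$. The first identity reads
\begin{align*}
d \, (p \boxplus_d q) = x p' \boxplus_d q + p \boxplus_d x q' - z \, (p \boxplus_d q)',
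\end{align*}
which is bilinear in $p, q \in \cV_d$. For $p = (x - a)^d$ and $q = (x - b)^d$ it becomes $w^d = (z - b) w^n + (z - a) w^n - z w^n$. The second is bilinear in $P, Q \in \cV_{n - 1}$. For $P = (x - a)^{n - 1}$ and $Q = (x - b)^{n - 1}$ we have $X = w^{n - 1}$, $nW = (n - 1) w^{n - 2}$, and
\begin{align*}
n Y = w^{n - 1} + (n - 1)(z - a) w^{n - 2}, \qquad n Y^* = w^{n - 1} + (n - 1)(z - b) w^{n - 2},
\end{align*}
so it holds as well.

\emph{Inequalities.} Using (\ref{derivative_rules}), we expand
\begin{align*}
(x + s)(x + t) P \boxplus_d q &= U + S s + S t + Y s t, \\
(x + s) P \boxplus_n (x + t) Q &= S + Y s + Y^* t + W s t.
\end{align*}
By Theorem~\ref{walsh}, neither polynomial vanishes when $z, s, t$ are in the open upper half-plane. Lemma~\ref{rayleigh}, together with the symmetry between $p$ and $q$, shows that on $\R$,
\begin{align}\label{three_inequalities}
U Y \leq S^2, \qquad U^* Y^* \leq S^2, \qquad S W \leq Y Y^*.
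\end{align}

Suppose now that $\lambda_j(X) > \lambda_j(R)$ for some $j$. Pick $z$ between these two numbers which is not a root of any polynomial in (\ref{chain}), and let $N(F)$ be the number of roots of $F$ larger than $z$. Then $N(X) \geq N(R) + 1$. On the other hand, (\ref{chain}) gives
\begin{align*}
N(X) - 1 \leq N(W) \leq N(Y) \leq N(S) \leq N(R),
\end{align*}
and likewise with $Y^*$ in place of $Y$. So equality holds throughout. At the point $z$, the polynomials $W, Y, Y^*, S, R$ thus have a common sign, and $X$ has the opposite sign.

The relations (\ref{two_identities}) and (\ref{three_inequalities}) are unchanged if all eight values are negated, so we may take the common sign to be positive. Then
\begin{align*}
0 < R = U + U^* - z S \leq S^2 \, \frac{Y + Y^*}{Y Y^*} - z S.
\end{align*}
Multiplying by $W/S > 0$, we get
\begin{align*}
z W < \frac{S W}{Y Y^*} \, (Y + Y^*) \leq Y + Y^*.
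\end{align*}
By the second identity in (\ref{two_identities}), $X$ is positive at $z$. This is a contradiction.
\end{proof}

\subsection{Step 3}

\begin{prop}\label{prop3}
Let $J$ be the convex hull of the roots of $R$. There are finite positive measures $\widetilde{m}_1, \widetilde{m}_2, \ldots$ on $J$ such that, for every polynomial $f$,
\begin{align}\label{doubling}
\int f \dd\mu_{\widehat{R}} - \int f \dd\mu_R = \sum_{k \geq 1} \int f^{(4k)} \dd\widetilde{m}_k.
\end{align}
The total mass of $\widetilde{m}_1$ is $\frac{v}{12} \big( \frac{1}{d - 1} - \frac{1}{2d - 1} \big)$.
\end{prop}

\begin{proof}
Let $p = P_0, P_1, \ldots, P_r$ and $q = Q_0, Q_1, \ldots, Q_r$ be chains of successive reductions, and put $X_i = P_i \boxplus_{d - 2i} Q_i$. Apply Proposition~\ref{prop2} to each pair $(P_i, Q_i)$ with $i < r$. It shows that the roots of all the $X_i$ lie in $J$ and, by Lemma~\ref{stieltjes}(c), that $X_{i + 1}/X_i \in \cS_2(J)$. By Lemma~\ref{stieltjes}(a), $(X_r/R)^2 \in \cS_{4r}(J)$. Proposition~\ref{prop1} therefore gives
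\begin{align*}
\frac{\widehat{R}}{R^2} = 1 - \sum_{r = 1}^{\lfloor d/2 \rfloor} \Phi_r, \qquad \Phi_r = |\gamma_r| \frac{T_r}{R^2} \in \cS_{4r}(J).
\end{align*}
Expand the logarithm for large $|z|$, and group the products $\Phi_{r_1} \cdots \Phi_{r_j}$ according to $k = r_1 + \cdots + r_j$. Each group is a finite sum with positive coefficients, so by Lemma~\ref{stieltjes}(a),
\begin{align}\label{log_expansion}
\log \frac{R^2}{\widehat{R}} = \sum_{j \geq 1} \frac{1}{j} \Big( \sum_r \Phi_r \Big)^j = \sum_{k \geq 1} \int \frac{\dd\eta_k(t)}{(z - t)^{4k}}
\end{align}
as power series in $1/z$, with finite positive measures $\eta_k$ on $J$. Comparing the coefficients of $z^{-n}$ for $n \geq 1$,
\begin{align*}
\frac{2d}{n} \left( \int t^n \dd\mu_{\widehat{R}} - \int t^n \dd\mu_R \right) = \sum_{1 \leq k \leq n/4} \binom{n - 1}{4k - 1} \int t^{n - 4k} \dd\eta_k(t).
\end{align*}
This is (\ref{doubling}) for $f(t) = t^n$, with $\widetilde{m}_k = \eta_k/(2d \, (4k - 1)!)$. Constants are trivial. Finally, the mass of $\eta_1$ is the coefficient of $z^{-4}$ in $\Phi_1$, namely $d^2 v/((d - 1)(2d - 1))$, and $\widetilde{m}_1 = \eta_1/(12 d)$.
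\end{proof}

\subsection{Step 4}

For $l \geq 0$, let $R_l = p^{2^l} \boxplus_{2^l d} q^{2^l}$. Thus $R_0 = R$, $R_1 = \widehat{R}$, and $\mu_{R_l}$ converges to $\mu_p \boxplus \mu_q$ both weakly and in moments.

\begin{proof}[Proof of Theorems~\ref{thm1} and \ref{thm2}]
Apply Proposition~\ref{prop3} to $(p^{2^l}, q^{2^l})$, and call the resulting measures $\widetilde{m}_{k, l}$. All the even derivatives of $(t - u)^{2n}$ are non-negative. Hence $\int (t - u)^{2n} \dd\mu_{R_l}(t)$ is non-decreasing in $l$, and
\begin{align*}
\int (t - u)^{2n} \dd\mu_{R_l}(t) \leq \int (t - u)^{2n} \dd(\mu_p \boxplus \mu_q)(t) \qquad (u \in \R, \ n \geq 1, \ l \geq 0).
\end{align*}
This already proves (\ref{spielman}). Take $u$ to be the midpoint of $I$ and let $n \to \infty$. We recover the fact that the roots of every $R_l$ lie in $I$, so all the $\widetilde{m}_{k, l}$ are supported on $I$.

Put $m_k = \sum_{l \geq 0} \widetilde{m}_{k, l}$. Summing (\ref{doubling}) over $l$ with $f(t) = t^{4k}$, where every term is non-negative, shows that $(4k)! \, m_k(I) \leq \int t^{4k} \dd(\mu_p \boxplus \mu_q)$. So $m_k$ is finite. Summing (\ref{doubling}) over $l$ for a general polynomial now gives (\ref{main_identity}). The masses of the $\widetilde{m}_{1, l}$ telescope to $v/(12(d - 1))$. This proves Theorem~\ref{thm2}.

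If $f$ is a polynomial with $f^{(4k)} \geq 0$ on $I$ for all $k \geq 1$, then (\ref{main_ineq}) follows from (\ref{doubling}) and from (\ref{main_identity}) for the pair $(p^2, q^2)$. For general $f$ we may assume that $I$ is not a point, and use the Bernstein polynomials of $f$ on $I$. They converge uniformly to $f$. The $j$th derivative of each of them is a combination of $j$th order forward differences of $f$, with weights that are non-negative on $I$ \cite[Chapter 1]{Lor53}. They therefore inherit the hypothesis on $f$, and Theorem~\ref{thm1} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By continuity of the roots, it suffices to prove (\ref{straddle}) when $p$ and $q$ have simple roots. In this case the last term of (\ref{sos}) is strictly positive on $\R$. Indeed, for even $d$ it is a positive constant. For odd $d$ it is a positive combination of squares of monic linear polynomials, and these do not all coincide, because a cubic with simple roots has two different reductions. Hence $\widehat{R}(\lambda_k) < 0$, and the number $j$ of roots of $\widehat{R}$ larger than $\lambda_k$ is odd.

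Now multiply the roots of $q$ by $\varepsilon \in (0, 1]$. All the roots move continuously, and $\lambda_k$ is never a root of $\widehat{R}$, so $j$ does not depend on $\varepsilon$. As $\varepsilon \to 0$, we have $R \to p$ and $\widehat{R} \to p^2$, which forces $2k - 2 \leq j \leq 2k$. Thus $j = 2k - 1$, proving (\ref{straddle}).

Iterating (\ref{straddle}) gives $\lambda_{2^l k}(R_l) \leq \lambda_k \leq \lambda_{2^l (k - 1) + 1}(R_l)$. Hence $\mu_{R_l}([\lambda_k, \infty)) \geq (k - 1)/d$ and $\mu_{R_l}((\lambda_k, \infty)) \leq k/d$. Both bounds survive the weak limit, which proves (\ref{quantiles}).

Finally, suppose that exactly $k$ roots of $R$ are larger than $t$, where $0 \leq k \leq d$. Applying (\ref{quantiles}) to $\lambda_k$ if $k > 0$, and to $\lambda_{k + 1}$ if $k < d$, we see that $(\mu_p \boxplus \mu_q)((t, \infty))$ lies between $(k - 1)/d$ and $(k + 1)/d$.
\end{proof}

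\section{Comparison with the classical convolution}\label{classical}

We follow the truncation argument of \cite{KM26}. The spectral measures of eigenvectors, which are used there, are replaced by measures coming from interlacing.

\begin{proof}[Proof of Theorem~\ref{thm4}]
Let $a_i$ and $b_j$ be the roots of $p$ and $q$, and let $\lambda_k$ be those of $R$. By Theorem~\ref{thm2}, and since free and classical convolutions share their first three moments, (\ref{classical_ineq}) is an equality for cubic $f$. Assume that $f^{(4)} \geq 0$. On a compact interval, Taylor's formula writes $f$ as a cubic plus a positive mixture of the functions $(t - u)_+^3$. After a translation, it is enough to show that
\begin{align}\label{cubic}
\phi := \sum_k (\lambda_k)_+^3 \leq \frac{1}{d} \sum_{i, j} (a_i + b_j)_+^3 =: \psi.
\end{align}

We have $-\partial R/\partial a_i = (p/(x - a_i)) \boxplus_d q$, which is monic and interlaces $R$ by (\ref{interlacing_rules}). So $-\partial \log R/\partial a_i$ is the Cauchy transform of a probability measure $\alpha_i$ on the roots of $R$. Expanding at infinity gives
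\begin{align}\label{cavity}
\frac{\partial}{\partial a_i} \sum_k g(\lambda_k) = \int g' \dd\alpha_i
\end{align}
for polynomials $g$. Approximating $g$ and $g'$ locally uniformly shows that, for every $g \in C^1(\R)$, the sum is a $C^1$ function of the $a_i$ and $b_j$ and satisfies (\ref{cavity}). Define $\beta_j$ in the same way from $b_j$. The choice $g(t) = t^3$ gives $\int t^2 \dd\alpha_i = \frac{1}{d} \sum_j (a_i + b_j)^2$.

For $s \in \R$, replace $a_i$ by $\min(a_i, s)$ and $b_j$ by $\max(b_j, -s)$. Then $\phi(s) = \psi(s) = 0$ for very negative $s$, and we recover the original polynomials for large $s$. Except at finitely many $s$,
\begin{align*}
\phi'(s) &= 3 \sum_{a_i > s} \int t_+^2 \dd\alpha_i - 3 \sum_{b_j < -s} \int t_+^2 \dd\beta_j \\
&\leq 3 \sum_{a_i > s} \int t^2 \dd\alpha_i = \frac{3}{d} \sum_{a_i > s} \, \sum_{b_j > -s} (s + b_j)^2 = \psi'(s),
\end{align*}
where $\alpha_i$ and $\beta_j$ refer to the truncated roots. In the last equality we used that the terms of $\psi$ with $b_j < -s$ vanish identically near $s$. This proves (\ref{cubic}).

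For the converse, take $p$ and $q$ with $v > 0$. The fourth moment of $\mu_p * \mu_q$ exceeds that of $\mu_p \boxplus \mu_q$ by $2v$ \cite[Section 1.1]{Hei26}. By Theorem~\ref{thm2}, it exceeds that of $\mu_R$ by $2 v d/(d - 1)$. Replace $a_i$ by $u + \varepsilon a_i$ and $b_j$ by $\varepsilon b_j$. By Taylor's formula, the right side of (\ref{classical_ineq}) minus the left side is then
\begin{align*}
\frac{v d}{12 (d - 1)} f^{(4)}(u) \, \varepsilon^4 + o(\varepsilon^4).
\end{align*}
Hence (\ref{classical_ineq}) forces $f^{(4)}(u) \geq 0$.
\end{proof}

\section{Comments and questions}\label{discussion}

\subsection{The fourth derivative conjecture}

In view of Theorem~\ref{thm2}, \cite[Conjecture 5.2]{Hei26} is equivalent to
\begin{align*}
\sum_{k \geq 1} \int g^{(4k - 4)} \dd m_k \geq 0
\end{align*}
for all polynomials $g$ that are non-negative on $I$. The terms with $k \geq 2$ can be negative for such $g$. A proof along our lines would have to sum the series (\ref{log_expansion}), rather than treat it term by term, and we have not been able to do this. It would suffice to show that $\log(R^2/\widehat{R}) \in \cS_4(I)$ for all $p$ and $q$.

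\subsection{Miscellanea}

\begin{itemize}
\item We compare $p^N \boxplus_{Nd} q^N$ only with $p^{2N} \boxplus_{2Nd} q^{2N}$. Are the even moments monotone in $N$?
\item What is the best constant in the bound for the Kolmogorov distance in Theorem~\ref{thm3}? It lies between $1/2$ and $1$.
\item Mergny \cite{Mer26} has shown that the $c$-convolution, which interpolates between classical and free convolutions, always produces a probability measure. Its monotonicity in $c$ is the content of \cite[Conjecture 5.3]{Hei26}. Is there an analogue of (\ref{key}) in that setting?
\end{itemize}

\end{document}
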